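\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}
\title[Dimension-free equidistribution of nilsequences]{Equidistribution of Nilsequences with Exponents Independent of Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Leng's step reduction theorem for nilsequences with the bound $(\ell d^d)^C\delta^{-C(1+d/m)}$. Here $\delta$ is the bias, $d$ the dimension, $\ell$ the number of variables and $m$ the number of bounded derivatives of the test function, while $C$ depends only on the degree. Thus for smooth test functions the exponent of $\delta$ depends on the degree alone. We show that the order $1+d/m$ is optimal for every $m$, and that the associated factorization theorem admits no dimension-free exponent.
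\end{abstract}
\maketitle

\section{Introduction}
Weyl's inequality says that a polynomial phase of mean at least $\delta$ has coefficients close to rationals of denominator $\delta^{-O(1)}$. In the inverse theory of the Gowers norms \cite{GTZ,LSS}, nilsequences take the place of polynomial phases. The corresponding inequality is the equidistribution theorem of Green and Tao \cite{GT12,GT14}, which quantifies a theorem of Leibman \cite{Lei}. Tao and Ter\"av\"ainen \cite{TT} found that its proof gives an exponent which is exponential in a power of the dimension, and asked for a polynomial one. Leng \cite{Len} obtained this, with a stronger conclusion. Notation is recalled in Section~\ref{s:not}.

\begin{theorem}[Leng]\label{t:leng}
Let $\delta\in(0,1/10)$ and let $G/\Gamma$ have degree $k$, step $s$, dimension $d$ and complexity $M$. Let $F$ be an $M$-Lipschitz vertical character of frequency $\xi$, where $0<|\xi|\le M/\delta$, and let $g\in\mathrm{poly}(\Z^\ell,G)$ satisfy $|\E_{n\in[\vec N]}F(g(n)\Gamma)|\ge\delta$. Then, with
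\[K=(M/\delta)^{O_{k,\ell}(d^{O_{k,\ell}(1)})},\]
one of the following holds.
\begin{itemize}
\item[(A)] $\min_iN_i\le K$.
\item[(B)] There are horizontal characters $\eta_1,\dots,\eta_r$ of size at most $K$, where $0<r\le\dim(G/[G,G])$, such that $\|\eta_i\circ g\|_{C^\infty[\vec N]}\le K$ for all $i$ and
\[\xi([w_1,\dots,w_s])=0\quad\text{for all }w_1,\dots,w_s\in G':=\textstyle\bigcap_i\ker\eta_i.\]
\end{itemize}
\end{theorem}

This theorem underlies the quasipolynomial inverse theorem of Leng, Sah and Sawhney \cite{LSS}. We know of no published improvement of the bound, which is still the one used in, for example, \cite{Ter}.

\subsection{Dependence on dimension and previous work}
The dimension enters the exponent of $\delta$ in \cite{GT12,Len} in two main ways. First, a Lipschitz function may need $\delta^{-cd}$ Fourier modes. Second, after van der Corput's inequality, one pigeonholes horizontal characters which depend on the shift. Smoothness of $F$ removes the first loss but not the second. So even for one fixed smooth function, these arguments give an exponent that grows with $d$.

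Some special cases suggest that this growth is unnecessary. A character on a torus is covered by Weyl's inequality in any dimension. Leng's one-variable refined bracket polynomial lemma \cite[Lemma 3.1]{Len}, which treats a linear bracket polynomial, has a dimension-free exponent of $\delta$. Flaminio and Forni \cite{FF} prove explicit rates for smooth functions along a special class of higher step nilflows. We show that the exponent is dimension-free for smooth functions on every nilmanifold, and we determine how much smoothness this takes.

\subsection{Statement of the main theorem}
Regard the Mal'cev basis $X_1,\dots,X_d$ as vector fields, with $XF(x)=\frac{d}{dt}F(\exp(tX)x)|_{t=0}$. For continuous $F$ put
\[\|F\|_{W^m}=\max_{0\le j\le m}\ \max_{i_1,\dots,i_j}\|X_{i_1}\cdots X_{i_j}F\|_\infty,\]
where the derivatives are taken in the weak sense. The norm $\|F\|_{W^1}$ is at most the Lipschitz norm.

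\begin{theorem}\label{t:main}
For each $k$ there is $C=C(k)$ with the following property. Let $\delta\in(0,1/10)$, let $m\ge1$ be an integer, and let $G/\Gamma$ have degree $k$, step $s$ and dimension $d$. Let $F$ be a vertical character of frequency $\xi\ne0$ with $\|F\|_{W^m}\le1$, and let $g\in\mathrm{poly}(\Z^\ell,G)$ satisfy $|\E_{n\in[\vec N]}F(g(n)\Gamma)|\ge\delta$. Then \textup{(A)} or \textup{(B)} holds with
\begin{equation}\label{e:K}
K=(\ell d^d)^{C}\,\delta^{-C(1+d/m)}.
\end{equation}
\end{theorem}

For $m\ge d$ we get $K\le(\ell d^d)^C\delta^{-2C}$, so the exponent of $\delta$ depends on neither $d$ nor $\ell$. For $m=1$ we recover Theorem~\ref{t:leng} with $K=\ell^{O_k(1)}(dM/\delta)^{O_k(d)}$. No bound on the complexity or on $|\xi|$ is assumed. The Green--Tao theorem follows with the same bound.

\begin{corollary}\label{c:leibman}
With $\delta$, $m$, $G/\Gamma$ as above, let $g\in\mathrm{poly}(\Z^\ell,G)$ and let $F$ be any function with $\|F\|_{W^m}\le1$ and $|\E_{n\in[\vec N]}F(g(n)\Gamma)-\int F|\ge\delta$. Let $K$ be as in \eqref{e:K}. Then $\min_iN_i\le K$, or some nonzero horizontal character $\eta$ of size at most $K$ has $\|\eta\circ g\|_{C^\infty[\vec N]}\le K$.
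\end{corollary}

For small $\delta$, the dependence of \eqref{e:K} on $d$, $m$ and $\delta$ is optimal up to the value of $C$.

\begin{theorem}\label{t:sharp}
There is an absolute constant $c>0$ such that, for all $m\ge1$, $d\ge4$ and $0<\delta\le\delta_0(m)$, Theorem~\ref{t:main} fails with $K=d^{cd}\delta^{-c(1+d/m)}$. It fails already for $k=s=2$ and $\ell=1$.
\end{theorem}

Conclusion (B) is usually converted into a factorization of $g$ through the rational subgroup $G'$. One might hope that the rationality of $G'$ is also dimension-free for smooth $F$. This is false.

\begin{proposition}\label{p:example}
For each $D\ge1$ there is a smooth vertical character $F$ on a nilmanifold of step and degree $3$ and dimension $2D+5$ with the following property. For every integer $L\ge2$ there is $g\in\mathrm{poly}(\Z,G)$ with $\lim_N\E_{n\in[N]}F(g(n)\Gamma)\gg_D1/L$ such that, for any fixed $K$ and all large $N$, no subgroup $G'$ as in \textup{(B)} is $Q$-rational with $Q<L^{D/2}$.
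\end{proposition}

Our value of $C(k)$ is at least exponential in $k$. We do not know whether it can be taken polynomial.

\subsection{Discussion of the proof}
We cannot afford any step with $\delta^{-d}$ cases. In particular we can neither pigeonhole characters nor make all coordinates of the orbit small. We use three tools instead.
\begin{itemize}
\item \emph{Averaging over translates.} If a nilsequence is biased, then its top degree multilinear bracket phase is close to a short combination of products of functions that each omit a variable. This adapts an idea of Bogdanov and Viola \cite{BV} for polynomials over finite fields. The property is preserved by products, much as analytic rank is subadditive \cite{Lov}.
\item \emph{Differencing by dilations}, which is the main new ingredient. If $T(u_1,u_2)=\alpha u_1\{\beta u_2\}+\theta u_1u_2$, then $T(qu_1,u_2)-T(u_1,qu_2)$ does not involve $\theta$. When $\alpha=\beta=1/q$, it equals $u_1u_2/q$ modulo $1$. In higher step, a Vandermonde product of such operators removes all non-horizontal coefficients, however many there are, using $O_k(1)$ terms.
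\item \emph{Transference.} Every point in the common kernel of the small horizontal relations is close to an integer combination of the horizontal coefficients of $g$. If (B) fails, this lets us produce $e(\Omega u_1\cdots u_s/q)$ with $q$ a large prime and $q\nmid\Omega$. That function is quasirandom, contrary to the first item.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{s:not} fixes notation and Section~\ref{s:dil} proves the dilation lemmas. Theorem~\ref{t:main} and its corollary are proved in Section~\ref{s:equi}, and the lower bounds in Section~\ref{s:lower}. Appendix~\ref{s:aux} contains two lemmas on multilinear phases. Appendix~\ref{s:nil} constructs the lattice and the smoothing with which the proof starts.

\section{Notation and conventions}\label{s:not}
We follow \cite{Len}. Write $e(x)=e^{2\pi ix}$ and $[\vec N]=[N_1]\times\dots\times[N_\ell]$. A nilmanifold $G/\Gamma$ of degree $k$ has $G$ connected, simply connected and nilpotent, with a filtration $G=G_0=G_1\supseteq\dots\supseteq G_{k+1}=\{1\}$. It comes with a Mal'cev basis $X_1,\dots,X_d$ of $\fg=\log G$. Each $\fg_i=\log G_i$ is spanned by a final segment of this basis, and $\Gamma$ consists of the products $\prod_i\exp(t_iX_i)$ with $t_i\in\Z$. A subgroup is $Q$-rational if its Lie algebra has a basis whose coordinates are rationals of height at most $Q$.

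The lower central series is $G_{(i)}$, or $\fg_{(i)}$, and $[w_1,\dots,w_s]=[[w_1,w_2],\dots,w_s]$. A vertical character of frequency $\xi$ satisfies $F(zx)=e(\xi(z))F(x)$ for $z\in G_{(s)}$. A horizontal character is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$, and its size is $\max_i|\eta(\exp X_i)|$. With $\kappa$ denoting a multi-index, put
\[\Big\|\sum_\kappa\beta_\kappa\binom n\kappa\Big\|_{C^\infty[\vec N]}=\max_{\kappa\ne0}\vec N^\kappa\|\beta_\kappa\|_{\R/\Z}.\]

We identify each nilpotent Lie algebra with its group, and write $x*y$ for the Baker--Campbell--Hausdorff (BCH) product. A polynomial sequence then has the form
\begin{equation}\label{e:g}
g(n)=\sum_\kappa\alpha_\kappa n^\kappa,\qquad\alpha_\kappa\in\fg_{|\kappa|}.
\end{equation}

\subsection{Asymptotic notation}
From now on $M$ is a parameter with $M\ge2d$ and $M^d\ge\ell$; it no longer denotes complexity. A quantity is
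\[\textit{bounded}\text{ if it is }\le M^{O(1)},\qquad\textit{moderate}\text{ if it is }\le M^{O(d)},\qquad\textit{large}\text{ if it is }\ge M^{-O(d)}.\]
Implied constants depend only on $k$ and on the implied constants in the hypotheses. Our lemmas are nested to depth $O_k(1)$, so in the end all constants depend only on $k$. They never depend on the integer $q$ introduced below.

\subsection{Admissible algebras}
Let $c_0=c_0(k)$ be a common denominator for the BCH coefficients of order at most $k$.

\begin{definition}
An \emph{admissible algebra} is a real Lie algebra $\fn$ of step at most $k$ and dimension $O(d)$, with a Euclidean norm and a discrete additive subgroup $\Lambda$. We require that the bracket has bounded norm, that $[\Lambda,\Lambda]\subseteq c_0\Lambda$, and that $\fn$ is short. Here a subspace is \emph{short} if it is spanned by bounded elements of $\Lambda$. A \emph{morphism} is a Lie homomorphism of bounded norm which maps lattice into lattice.
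\end{definition}

The lattice $\Lambda$ is a group under $*$. Sums and brackets of short subspaces are short. Short subalgebras, quotients by short ideals and direct sums of $O(1)$ admissible algebras are admissible, with the induced norms and lattices. A short subspace $W$ contains a bounded fundamental domain for $W\cap\Lambda$. We never need a lower bound for the length of lattice vectors.

\subsection{Cylinder norms}
Let $U=U_1\times\dots\times U_r$, where $r\ge1$. An \emph{atom} is a product $b_1\cdots b_r$, where $|b_i|\le1$ and $b_i$ does not depend on $u_i$. Let $\|f\|_*$ be the infimum of $\sum|c_n|$ over all expansions of $f$ as a series of atoms with coefficients $c_n$. This norm is submultiplicative and dominates $\|f\|_\infty$. It does not increase if each $u_i$ is replaced by a function of a new block of variables, the blocks being disjoint and nonempty.

For functions of modulus one, write $\chi\sim\chi'$ if $\|\chi\overline{\chi'}\|_*$ is moderate. We may chain or multiply $O(1)$ such relations, and we may make the substitutions just described.

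For finite $U$, put $\|f\|_\cut=\sup_b|\E_Ufb|$, the supremum being over atoms. The box norm is given by
\[\|f\|_\square^{2^r}=\E_{u^0,u^1\in U}\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}f(u_1^{\omega_1},\dots,u_r^{\omega_r}),\]
where $\mathcal C$ is complex conjugation. For $|f|\le1$ we have the standard inequalities
\begin{equation}\label{e:box}
\|f\|_\square^{2^r}\le\|f\|_\cut\le\|f\|_\square.
\end{equation}
The first follows by fixing $u^1$, and the second by Cauchy--Schwarz. Having large cut norm is invariant under $\sim$. By considering $\E\chi\overline{\chi^\circ}$, we also see that
\begin{equation}\label{e:dual}
|\chi|=1\ \text{ and }\ \|\chi-\chi^\circ\|_\infty\le\tfrac12\quad\Longrightarrow\quad\|\chi\|_\cut\ge\frac1{2\|\chi^\circ\|_*}.
\end{equation}

\section{Dilation lemmas for bracket polynomials}\label{s:dil}
We first give the estimate that disposes of lower order terms.

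\begin{lemma}\label{l:calc}
Let $z\colon U\to\R^D$ be bounded, where $D=O(d)$, and suppose each coordinate of $z$ is independent of at least one $u_i$. Suppose $\phi\colon\R^D\to\mathbb C$ extends holomorphically, with modulus $O(1)$, to the polydisc of radius $\rho=M^{-O(1)}$ about each value of $z$. Then $\|\phi\circ z\|_*$ is moderate. In particular $e(R(z))\sim1$ for any real polynomial $R$ of degree $O(1)$ with bounded coefficients.
\end{lemma}
\begin{proof}
Cover the range of $z$ by a moderate number of disjoint cubes of side $\rho/2$. In such a cube $B$ choose a value $z^0$ of $z$, and expand $\phi(z)=\sum_\kappa c_\kappa(z-z^0)^\kappa$. Cauchy's estimate gives $|c_\kappa|\ll\rho^{-|\kappa|}$. The function $1_B(z)(z-z^0)^\kappa$ is $(\rho/2)^{|\kappa|}$ times an atom. So each cube contributes $O(2^D)$.
\end{proof}

\subsection{Bracket phases}
Let $r\le k$, and let $I$ range over the nonempty multisets of at most $k$ elements of $[r]$. A \emph{graded algebra} is an admissible algebra with an orthogonal decomposition $\fn=\bigoplus\fn_I$ into short subspaces, such that $\Lambda=\bigoplus(\Lambda\cap\fn_I)$ and $[\fn_I,\fn_J]\subseteq\fn_{I+J}$. Its \emph{top} component is $\fn_{[r]}$. A \emph{frequency} is a bounded linear functional $\zeta$ on the top component which is integral on the lattice.

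A map $X\colon U\to\fn$ is \emph{adapted} if each component $X_I(u)$ depends only on the $u_i$ with $i\in I$. It need not be bounded. A \emph{lift} of $X$ is a bounded adapted map $x$ with $x(u)\in X(u)*\Lambda$ for all $u$. The \emph{phase} of $X$ is
\[\chi_X(u)=e\big(\zeta(x_{[r]}(u))\big).\]

\begin{lemma}\label{l:phase}
Every adapted map has a lift. Up to $\sim$, the phase depends only on the cosets $X(u)*\Lambda$, and it is multiplicative in $\zeta$. Moreover:
\begin{itemize}
\item[(i)] If $\pi$ is a graded morphism, the phase of $\pi X$ with frequency $\zeta'$ is equivalent to the phase of $X$ with frequency $\zeta'\circ\pi$.
\item[(ii)] If $X-X'$ takes values in a graded ideal whose components are short and whose top component is killed by $\zeta$, then $\chi_X\sim\chi_{X'}$.
\end{itemize}
\end{lemma}
\begin{proof}
By BCH,
\begin{equation}\label{e:bch}
(x*y)_I=x_I+y_I+R_I(x,y),
\end{equation}
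where $R_I$ is a polynomial of degree $O(1)$, with bounded coefficients, in the components $x_J,y_J$ with $J\subsetneq I$. Fix a bounded fundamental domain in each $\fn_I$. By induction on $|I|$, each coset $X*\Lambda$ has a unique element with all components in these domains. Its $I$-component is determined by the $X_J$ with $J\subseteq I$. This gives a lift.

If $x,x'$ are two lifts, then $(-x)*x'\in\Lambda$, so $\zeta(x_{[r]})-\zeta(x'_{[r]})\equiv\zeta(R_{[r]}(-x,x'))\pmod1$. The two phases are therefore equivalent by Lemma~\ref{l:calc}. Multiplicativity is clear. Part (i) holds because $\pi$ maps lifts to lifts, and (ii) is (i) for the quotient map.
\end{proof}

\subsection{Differencing by dilations}
Fix an integer $q\ge2$, and suppose that $\fn_I=0$ unless $I$ is a set. For $a\in\Z^r$ write $a_I=\sum_{i\in I}a_i$ and $q^aX=\sum_Iq^{a_I}X_I$. For $a\in\Z_{\ge0}^r$, the map $X\mapsto q^aX$ is a Lie homomorphism which maps $\Lambda$ into itself. If $p=\sum_ap_aT^a\in\Z[T_1,\dots,T_r]$ has degree and coefficients $O(1)$, put
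\[\chi_X^p=\prod_a(\chi_{q^aX})^{p_a}.\]

\begin{lemma}[Dilation lemma]\label{l:kill}
Let $X,X'$ be adapted. Suppose that every $I$ with $X_I\ne X'_I$ contains distinct $i,i'$ such that $T_i-T_{i'}$ divides $p$. Then $\chi_X^p\sim\chi_{X'}^p$, uniformly in $q$.
\end{lemma}
\begin{proof}
Let $\tilde\fn_I$ be the space of functions $\varphi\colon\{0,\dots,\deg p\}^r\to\fn_I$ such that $\varphi(a)$ depends only on $(a_i)_{i\in I}$. Give $\tilde\fn=\bigoplus\tilde\fn_I$ the pointwise bracket, the lattice of $\Lambda$-valued functions, and the frequency $\tilde\zeta(\varphi)=\sum_ap_a\zeta(\varphi(a))$. This is a graded algebra which does not depend on $q$. Put $\tilde X(u)(a)=q^aX(u)$, and define $\tilde X'$ likewise. Evaluation at $a$ is a morphism, so $\chi_{\tilde X}\sim\chi_X^p$ and $\chi_{\tilde X'}\sim\chi_{X'}^p$.

Let $\mathfrak i_I\subseteq\tilde\fn_I$ be spanned by the functions which, for some distinct $i,i'\in I$ with $(T_i-T_{i'})\mid p$, depend on $a_i,a_{i'}$ only through $a_i+a_{i'}$. This space is short. The sum $\mathfrak i=\bigoplus\mathfrak i_I$ is an ideal: a bracket with $\tilde\fn_J$ vanishes unless $J\cap I=\emptyset$, and in that case elements of $\tilde\fn_J$ do not depend on $a_i,a_{i'}$. If $\varphi$ is one of the spanning functions of $\mathfrak i_{[r]}$ and $p=(T_i-T_{i'})p'$, then
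\[\tilde\zeta(\varphi)=\sum_ap'_a\,\zeta\big(\varphi(a+\mathbf e_i)-\varphi(a+\mathbf e_{i'})\big)=0.\]
Finally, $q^{a_I}$ depends on $a_i,a_{i'}$ only through their sum when $i,i'\in I$. Hence $\tilde X-\tilde X'$ takes values in $\mathfrak i$, and Lemma~\ref{l:phase}(ii) applies.
\end{proof}

Now let $\fg$ be admissible of step at most $s$, where $1\le s\le k$. Let $\xi$ be a bounded functional on $\fg_{(s)}$ which is integral on the lattice. With commuting symbols $\epsilon_i$ satisfying $\epsilon_i^2=0$, and $\epsilon_I=\prod_{i\in I}\epsilon_i$, form the graded algebra
\[\fm=\bigoplus_{\emptyset\ne I\subseteq[s]}\fg_{(|I|)}\epsilon_I,\]
with frequency $\xi$. On $U=\fg^s$ define
\begin{equation}\label{e:Psi}
\Psi(x_1,\dots,x_s)=\chi_X^p,\qquad X=\sum_ix_i\epsilon_i,\qquad p=\prod_{i<i'}(T_i-T_{i'})^{k^2}.
\end{equation}
By Lemma~\ref{l:phase}, up to $\sim$ the function $\Psi$ is multiplicative in $\xi$ and compatible with morphisms of $\fg$.

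\begin{lemma}\label{l:Psi}
The following hold for each $i\in[s]$.
\begin{itemize}
\item[(i)] $\Psi(\dots,x_i+x_i',\dots)\sim\Psi(\dots,x_i,\dots)\Psi(\dots,x_i',\dots)$, where $(x_i,x_i')$ counts as one variable.
\item[(ii)] $\Psi\sim1$ on any product $W_1\times\dots\times W_s$ of short subspaces such that all brackets with one entry from each factor vanish. In particular $\Psi\sim1$ on $\{x_i\in[\fg,\fg]\}$.
\item[(iii)] $\Psi\sim1$ on $\{x_i\in\Lambda\}$.
\item[(iv)] On $\{\|x_i\|\le q^{-\deg p}\}$ we have $\Psi\sim\Psi'$, where $|\Psi'-1|\le(qM)^{O(1)}\|x_i\|$.
\item[(v)] $\Psi\sim e(\theta(x_i))$, where $\theta$ is a linear functional on $\fg$ depending on the other $s-1$ variables.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), adjoin a symbol $\epsilon_i'$ of the same degree as $\epsilon_i$, with $\epsilon_i\epsilon_i'=(\epsilon_i')^2=0$, and consider $X+x_i'\epsilon_i'$. Sending $(\epsilon_i,\epsilon_i')$ to $(\epsilon_i,0)$, $(0,\epsilon_i)$ or $(\epsilon_i,\epsilon_i)$ gives three morphisms to $\fm$. On the top component the third is the sum of the first two. Now use Lemma~\ref{l:phase}.

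In (ii), $X$ takes values in the subalgebra generated by $W_1\epsilon_1,\dots,W_s\epsilon_s$, whose top component is zero.

Let $Y=X-x_i\epsilon_i$. We lift $Y$ and its dilates inside the subalgebra not involving $\epsilon_i$. The maps $Y*(x_i\epsilon_i)$ and $(x_i\epsilon_i)*Y$ differ from $X$ only in components with $|I|\ge2$. By Lemma~\ref{l:kill}, either may replace $X$ in \eqref{e:Psi}. If $x_i\in\Lambda$, the dilates of the first have the same cosets as those of $Y$, which gives (iii). For (iv), let $y$ be a lift of $q^aY$. Then $(q^{a_i}x_i\epsilon_i)*y$ is a lift of $q^a((x_i\epsilon_i)*Y)$, and its top component has norm at most $q^{a_i}M^{O(1)}\|x_i\|$.

For (v) it suffices to treat $\chi_X$. Let $y=Y*\gamma$ be a lift of $Y$, and put $Z=(-y)*X*\gamma$. This adapted map takes values in the abelian ideal $\bigoplus_{I\ni i}\fm_I$, and it is linear in $x_i$. Let $z$ be a lift of $Z$ in that ideal. Then $y*z$ is a lift of $X$. By \eqref{e:bch} and Lemma~\ref{l:calc}, $\chi_X\sim e(\xi(z_{[s]}))=e(\xi(Z_{[s]}))$.
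\end{proof}

\subsection{Evaluation at rational points}
The next lemma shows that $\Psi$ still detects the commutator. Put $a_i^\circ=k^2(s-i)$ for $i<s$, and $a_s^\circ=1$.

\begin{lemma}\label{l:rational}
As functions of $(w_1,\dots,w_s)\in\Lambda^s$,
\[\Psi(q^{-a_1^\circ}w_1,\dots,q^{-a_s^\circ}w_s)\sim e\big(\xi([w_1,[w_2,\dots,[w_{s-1},w_s]\dots]])/q\big).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:kill}, we may replace the sum $X$ by the ordered product of its terms. For an exponent $a$ occurring in $p$, put $c=a-a^\circ$. Then
\[q^aX=A_1*\dots*A_s,\qquad A_i=q^{c_i}w_i\epsilon_i.\]
The polynomial $p$ is homogeneous. Its lexicographically largest exponent is $a^*=a^\circ-\mathbf e_s$, with coefficient $1$. Hence $c_{[s]}=-1$, the first nonzero entry $c_i$ of $c$ is negative, and $i=s$ exactly when $a=a^*$.

Consider the subalgebra $\fm_-=\bigoplus_{c_I<0}\fm_I$. Its brackets lie in components with $c_I\le-2$. Therefore
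\begin{equation}\label{e:hom}
\text{if }c_I=-1,\text{ the projection }\fm_-\to\fm_I\text{ is a morphism onto an abelian algebra.}
\end{equation}

The product $A_{i+1}*\dots*A_s$ lies in $\bigoplus_Iq^{c_I}(\Lambda\cap\fm_I)$, which is a group under $*$. For elements of this group, the components with $c_I\ge0$ belong to $\Lambda$. By \eqref{e:bch}, we can remove these components in order of increasing $|I|$, multiplying on the right by their negatives. This gives an adapted map $Y$ into $\fm_-$, involving only $\epsilon_{i+1},\dots,\epsilon_s$, with the same cosets as $A_{i+1}*\dots*A_s$.

Since $A_1,\dots,A_{i-1}\in\Lambda$, the map $q^aX$ has the same cosets as
\[X'=e^{\operatorname{ad}A_1}\cdots e^{\operatorname{ad}A_{i-1}}(A_i*Y).\]
This takes values in $\fm_-$, because $c_1=\dots=c_{i-1}=0$. By \eqref{e:hom} and Lemma~\ref{l:phase}, its phase is equivalent to $e(\xi(X'_{[s]}))$. Now $X'_{[s]}=[w_1,[\dots,[w_{i-1},Z]\dots]]\epsilon_{[s]}$, where $Z$ is the coefficient of $\epsilon_i\cdots\epsilon_s$ in $A_i*Y$. By \eqref{e:hom} again, $Z$ equals the corresponding coefficient in $A_i+Y$. This is $0$ if $i<s$, and $w_s/q$ if $i=s$. So only $a=a^*$ contributes.
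\end{proof}

\section{Equidistribution for smooth nilsequences}\label{s:equi}
A function $F$ on an admissible algebra $\fg$ is \emph{analytic} if it is right $\Lambda$-invariant and there is $\rho\ge M^{-O(1)}$ such that, for every $x$, the function $z\mapsto F(z*x)$ extends holomorphically to the complex ball $\|z\|<\rho$ with modulus at most $1$. Analyticity is preserved by conjugation, products, pullback by morphisms, descent to quotients and left translation by bounded elements.

\begin{definition}
A \emph{biased system of degree $j\le k$} consists of an admissible algebra with a filtration $\fg=\fg_0=\fg_1\supseteq\dots\supseteq\fg_{j+1}=0$ by short subspaces, a polynomial $g$ as in \eqref{e:g}, an analytic function $F$ and a box $[\vec N]$, such that $\mu=\E_{n\in[\vec N]}F(g(n))$ has large modulus.
\end{definition}

We say that $F$ has frequency $\zeta$ on a central subspace $\mathfrak z$ if $\zeta$ is linear and $F(z*x)=e(\zeta(z))F(x)$ for $z\in\mathfrak z$.

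\begin{lemma}\label{l:freq}
Let $\mathfrak z$ be a short central subspace in a biased system. If $F$ has frequency $\zeta$ on $\mathfrak z$, then $\zeta$ is bounded and integral on $\Lambda\cap\mathfrak z$. In any case, the system remains biased when $F$ is replaced by a suitable Fourier component
\[F_\zeta(x)=\int_{\mathfrak z/(\Lambda\cap\mathfrak z)}F(z*x)e(-\zeta(z))\,dz.\]
\end{lemma}
\begin{proof}
If $F$ has frequency $\zeta$, taking $z$ imaginary gives $\|F\|_\infty\le e^{-2\pi\rho\|\zeta\|}$. As $\|F\|_\infty$ is large, $\zeta$ is bounded. Integrality follows from $F\ne0$.

In general each $F_\zeta$ is analytic with the same $\rho$, so its average $\mu_\zeta$ along $g$ satisfies $|\mu_\zeta|\le e^{-2\pi\rho\|\zeta\|}$. An integral $\zeta$ is determined by its integer values on a basis of bounded lattice vectors. Summing geometric series shows that $S=\sum_\zeta e^{-\pi\rho\|\zeta\|}$ is moderate. Finally $|\mu|\le\sum|\mu_\zeta|\le S\max|\mu_\zeta|^{1/2}$.
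\end{proof}

\begin{lemma}\label{l:translate}
Let $\fg$ be filtered as above, and let $P$ be a polynomial in any number of variables whose coefficients of degree $i$ lie in $\fg_i$. Then $P=y*P^\flat*\gamma$, where $P^\flat(0)=0$, $y$ is bounded, $\gamma\in\Lambda$, and $y,\gamma$ depend only on $P(0)$. For $i\ge1$, the degree $i$ coefficients of $P^\flat-P$ lie in $\fg_{i+1}\cap[\fg,\fg]$.
\end{lemma}
\begin{proof}
Any $x\in\fg_i$ is a sum $y_i+\gamma_i$ of a bounded vector and a lattice vector of $\fg_i$, and then $(-y_i)*x*(-\gamma_i)\in\fg_{i+1}$. Iterating gives $P(0)=y*\gamma$. Put $P^\flat=(-y)*P*(-\gamma)$. Every nonzero bracket in its BCH expansion involves $y$ or $\gamma$, which gives the last claim.
\end{proof}

Let $\cZ$ be the group of integer vectors $\lambda=(\lambda(\kappa))_{1\le|\kappa|\le k}$. It is the direct sum of the subgroups $\cZ_i$ of vectors supported on $|\kappa|=i$. Put
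\[\lambda g=\sum_\kappa\lambda(\kappa)\alpha_\kappa,\qquad|\lambda|=\max_\kappa|\lambda(\kappa)|/\vec N^\kappa.\]
For $h_1,\dots,h_i\in\Z^\ell$, let $\nu(h_1,\dots,h_i)\in\cZ_i$ be the vector which, acting in this way, sends a polynomial $P$ to the coefficient of $\tau_1\cdots\tau_i$ in $P(\tau_1h_1+\dots+\tau_ih_i)$. The map $\nu$ is multilinear.

\begin{definition}
A function $\Phi$ of modulus one on $\cZ^s$ is \emph{locally trivial} if there are a moderate positive integer $t$ and a function $\Phi^\circ$ on $(t\cZ)^s$, with $\|\Phi^\circ\|_*$ moderate, such that
\[|\Phi(\lambda)-\Phi^\circ(\lambda)|\le(qM^d)^{O(1)}\max_i|\lambda_i|\qquad\text{for all }\lambda\in(t\cZ)^s.\]
\end{definition}

\begin{proposition}\label{p:trivial}
Consider a biased system of step at most $s$ in which $F$ has frequency $\xi$ on $\fg_{(s)}$. Let $q\ge2$, and suppose that $\min_iN_i\ge(qM^d)^{C_1}$ for a sufficiently big constant $C_1$. Then
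\[\Phi(\lambda_1,\dots,\lambda_s):=\Psi(\lambda_1g,\dots,\lambda_sg)\]
is locally trivial.
\end{proposition}

The essential point is that the bound for $\|\Phi^\circ\|_*$ does not depend on $q$.

\subsection{Proof of Theorem~\ref{t:main} assuming Proposition~\ref{p:trivial}}
A \emph{$K$-relation} is a linear functional $\eta$ on $\fg$ which vanishes on $[\fg,\fg]$, is integral on $\Lambda$, and satisfies $\|\eta\|\le K$ and $\|\eta(\alpha_\kappa)\|_{\R/\Z}\le K/\vec N^\kappa$ for all $\kappa\ne0$.

We use H\aa stad's transference theorem \cite{Has}: if $\mathcal L\subset\R^n$ is a lattice of full rank and $x\notin\mathcal L$, then some nonzero vector $v$ of the dual lattice satisfies
\begin{equation}\label{e:hastad}
\operatorname{dist}(x,\mathcal L)\le(6n^2+1)\,\|v\cdot x\|_{\R/\Z}\,/\,\|v\|.
\end{equation}

\begin{proposition}\label{p:abstract}
Consider a biased system of step at most $s$ in which $F$ has frequency $\xi$ on $\fg_{(s)}$. There is a moderate $K$ such that either $\min_iN_i\le K$, or $\xi$ kills all brackets of $s$ elements of the common kernel $V$ of the $K$-relations.
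\end{proposition}
\begin{proof}
Put $Q=M^{C_3d}$ and $K=Q^{C_2}$, where first $C_2$ and then $C_3$ is taken sufficiently big. Implied constants in this proof do not depend on $C_2$ or $C_3$. Suppose that both alternatives fail.

\textbf{Step 1: Choosing a prime.} Work in a basis of $\fg$ consisting of bounded lattice vectors. By Cramer's rule, $V$ is spanned by lattice vectors of norm at most $(KM)^{O(d)}$. Hence there are $w_1,\dots,w_s\in V\cap\Lambda$ for which
\[\Omega=\xi([w_1,[w_2,\dots,[w_{s-1},w_s]\dots]])\]
is a nonzero integer of size at most $Q^{O(C_2d)}$. It has $O(C_2d)$ prime factors in $[Q,2Q]$. For $C_3$ big enough, some prime $q\in[Q,2Q]$ therefore does not divide $\Omega$. Apply Proposition~\ref{p:trivial} with this $q$, obtaining $t$ and $\Phi^\circ$.

\textbf{Step 2: Transference.} Let bars denote images in $\fg/[\fg,\fg]$. The lattice
\[\mathcal L=\big\{\big(\overline{z+\lambda g},\ (\lambda(\kappa)/\vec N^\kappa)_\kappa\big):z\in\Lambda,\ \lambda\in t\cZ\big\}\]
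has full rank in a space of moderate dimension. A dual vector $(\eta,(\beta_\kappa))$ has $\eta$ integral on $\Lambda$ and $t(\eta(\alpha_\kappa)+\beta_\kappa/\vec N^\kappa)\in\Z$. If its norm is at most $K/t$, then $t\eta$ is a $K$-relation, so $\eta$ vanishes on $V$. By \eqref{e:hastad}, every point $(\bar v,0)$ with $v\in V$ lies within $\sigma=M^{O(d)}/K$ of $\mathcal L$. So there are $\lambda_i\in t\cZ$ and $y_i\in\fg$ with
\[\lambda_ig\in q^{-a_i^\circ}w_i+y_i+\Lambda+[\fg,\fg],\qquad|\lambda_i|\le\sigma,\qquad\|y_i\|\le\sigma.\]

\textbf{Step 3: The contradiction.} By Lemma~\ref{l:Psi}(i)--(iv) and Lemma~\ref{l:rational}, as functions of $u\in[q]^s$,
\[\Phi(u_1\lambda_1,\dots,u_s\lambda_s)\sim e(\Omega u_1\cdots u_s/q)E(u),\qquad|E-1|\le(qM)^{O(1)}\sigma.\]
The left side is within $(qM^d)^{O(1)}\sigma$ of $\Phi^\circ(u_1\lambda_1,\dots,u_s\lambda_s)$. For $C_2$ big enough, both errors are below $1/4$. Thus $e(\Omega u_1\cdots u_s/q)$ is within $1/2$ of a function of moderate $*$-norm. By \eqref{e:box} and \eqref{e:dual},
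\[M^{-O(d)}\le\|e(\Omega u_1\cdots u_s/q)\|_\square^{2^s}=\E_{u\in(\Z/q\Z)^s}e(\Omega u_1\cdots u_s/q)\le s/q.\]
This is false for $C_3$ big enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:leibman}]
We may assume that $m\le d$. Take
\[M=2d\,\ell^{1/d}\delta^{-1/m}.\]
Then $\delta$ is large, and every moderate quantity is at most the right side of \eqref{e:K} for a suitable $C$. Lemma~\ref{l:lattice} makes $\fg$ admissible, with short filtration, $\|X_i\|\le1$ and $c_1X_i\in\Lambda$. Lemma~\ref{l:smooth} replaces $F$ by an analytic function with the same vertical frequency and with large average along $g$. So Proposition~\ref{p:abstract} applies.

If $\eta$ is a $K$-relation, then $c_1\eta$ is a horizontal character of $G/\Gamma$ of size at most $c_1K$. Each $n^\kappa$ is an integer combination of the $\binom n{\kappa'}$ with $\kappa'\le\kappa$, with coefficients $O(1)$. Hence $\|c_1\eta\circ g\|_{C^\infty[\vec N]}\ll\ell^kK$, which is moderate. Group commutators and Lie brackets of length $s$ agree. So a maximal linearly independent set of $K$-relations gives (B); it is nonempty because $\xi\ne0$.

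For the corollary, apply Lemma~\ref{l:smooth} to $F$, subtract the mean and divide by $2$. This gives a biased system whose function has mean zero. Apply Lemma~\ref{l:freq} to the last nonzero term of the lower central series. If the frequency obtained is nonzero, Proposition~\ref{p:abstract} gives a short side or a nonzero relation. If it is zero, pass to the quotient and repeat. The function keeps mean zero and large average along $g$, so the process stops before the algebra becomes zero.
\end{proof}

\subsection{Proof of Proposition~\ref{p:trivial}}
Local triviality is preserved by $\sim$, by products and by conjugation. It is also preserved by substitutions $\lambda_i\mapsto A_i\lambda_i$, where the $A_i$ are endomorphisms of $\cZ$ with $|A_i\lambda|\ll|\lambda|$.

For $\mathbf j=(j_1,\dots,j_s)\in[k]^s$, let $\Phi_{\mathbf j}$ be obtained from $\Phi$ by first projecting each $\lambda_i$ to $\cZ_{j_i}$. By Lemma~\ref{l:Psi}(i), $\Phi\sim\prod_{\mathbf j}\Phi_{\mathbf j}$, so it suffices to treat each $\Phi_{\mathbf j}$. It even suffices to treat $\Phi_{\mathbf j}^c$ for a nonzero integer $c=O(1)$. Indeed $\Phi_{\mathbf j}(c\lambda_1,\lambda_2,\dots)\sim\Phi_{\mathbf j}(\lambda)^c$, and we may replace $t$ by $|c|t$.

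We induct on the degree $j$ of the system. If $|\mathbf j|=\sum j_i$ exceeds $j$, then $\Phi_{\mathbf j}\sim1$ by Lemma~\ref{l:Psi}(ii) with $W_i=\fg_{j_i}$. This settles all $j<s$.

Now let $j\ge s$. By Lemma~\ref{l:freq}, we may assume that $F$ also has a frequency $\zeta$ on $\fg_j$. This changes neither $\xi$ nor $\Phi$, and $\zeta=\xi$ on $\fg_j\cap\fg_{(s)}$. Write $f(n)=F(g(n))$. For $h\in\Z^\ell$, put $|h|_{\vec N}=\max_i|h_i|/N_i$. Then
\begin{equation}\label{e:shift}
\E_{n\in[\vec N]}f(n+h)=\mu+O(\ell|h|_{\vec N}).
\end{equation}

\subsection{Case 1: $|\mathbf j|=j$}
On $U=(\Z^\ell)^j$, consider the graded algebra and adapted map
\[\fn=\bigoplus_{\emptyset\ne I\subseteq[j]}\fg_{|I|}\epsilon_I,\qquad X(h)=\sum_I\big(\nu(h_I)g\big)\epsilon_I,\]
with frequency $\zeta$. Here $h=(h_1,\dots,h_j)$ and $h_I=(h_\iota)_{\iota\in I}$.

\textbf{Step 1: Averaging over translates.} We claim that, for each fixed $n$,
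\begin{equation}\label{e:translate}
\big\|\chi_X(h)\overline{f(n+h_1+\dots+h_j)}\big\|_*\quad\text{is moderate.}
\end{equation}
By Lemma~\ref{l:translate}, $g(n+\sum\tau_\iota h_\iota)=y*P_h^\flat(\tau)*\gamma$, with $y,\gamma$ independent of $h$. The map $h\mapsto P_h^\flat$ is adapted, with values in the graded algebra $\bigoplus_I\fg_{|I|}\tau^I$, where $I$ now runs over nonempty multisets of size at most $j$. Let $\sum_Ix_I(h)\tau^I$ be a lift of it. Evaluation at $\tau=(1,\dots,1)$ is a morphism, so
\[f(n+h_1+\dots+h_j)=e\big(\zeta(x_{[j]}(h))\big)\,F\Big(y*\sum_{I\ne[j]}x_I(h)\Big).\]
Every multiset $I\ne[j]$ of size at most $j$ omits a variable. So the second factor has moderate $*$-norm, by analyticity and Lemma~\ref{l:calc}. Under $\tau_\iota\mapsto\epsilon_\iota$, the map $P_h^\flat$ becomes $X(h)$ modulo the ideal $\bigoplus\fg_{|I|+1}\epsilon_I$, whose top component is zero. So the first factor is equivalent to $\chi_X$, by Lemma~\ref{l:phase}. This proves \eqref{e:translate}.

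Average the function in \eqref{e:translate} over $n\in[\vec N]$ and divide by $\bar\mu$. By \eqref{e:shift}, we obtain a function $\chi^\circ$ of moderate $*$-norm with
\begin{equation}\label{e:approx}
|\chi_X(h)-\chi^\circ(h)|\le M^{O(d)}\max_\iota|h_\iota|_{\vec N}.
\end{equation}

\textbf{Step 2: Isolating the top step.} Partition $[j]$ into blocks $I_1,\dots,I_s$ of sizes $j_1,\dots,j_s$, and put
\[\tilde p=\prod_{i<i'}\Big((T_{\min I_i}-T_{\min I_{i'}})^{k^2-j_ij_{i'}}\prod_{\iota\in I_i,\ \iota'\in I_{i'}}(T_\iota-T_{\iota'})\Big).\]
Identifying the variables within each block turns $\tilde p$ into $p$. Note that $q^aX(h)=X(q^{a_1}h_1,\dots,q^{a_j}h_j)$. So by \eqref{e:approx} and \eqref{e:dual}, $\chi_X^{\tilde p}$ has large cut norm on $[\vec H]^j$, where $H_i=\lfloor N_i(qM^d)^{-C'}\rfloor$ for a suitable constant $C'$.

Let $X'$ retain those components of $X$ for which $I$ lies in a single block. Let $X''$ retain only the components $I_1,\dots,I_s$. Lemma~\ref{l:kill} gives $\chi_X^{\tilde p}\sim\chi_{X'}^{\tilde p}$.

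Both $q^aX'$ and $q^aX''$ lie in the subalgebra generated by the $\fn_I$ with $I$ inside a block. They differ by the ideal of that subalgebra generated by the $\fn_I$ with $I$ properly inside a block. The top component of this ideal is spanned by brackets of length greater than $s$, so it is zero. Hence $\chi_{X'}^{\tilde p}\sim\chi_{X''}^{\tilde p}$ by Lemma~\ref{l:phase}.

Finally, $X''$ lies in the subalgebra generated by the spaces $\fg_{j_i}\epsilon_{I_i}$. The relabelling $\epsilon_{I_i}\mapsto\epsilon_i$ identifies this with a subalgebra of $\fm$, and $\zeta=\xi$ on its top component. Lifting inside it, we conclude that
\begin{equation}\label{e:blocks}
\chi_X^{\tilde p}(h)\sim\Psi\big(\nu(h_{I_1})g,\dots,\nu(h_{I_s})g\big).
\end{equation}
So the right side has large cut norm on $[\vec H]^j$.

\textbf{Step 3: Linearizing the blocks.} By Lemma~\ref{l:Psi}(v), the right side of \eqref{e:blocks} is equivalent to $e(\theta(\nu(h_{I_1})g))$, with $\theta$ depending on the other variables. For $C_1$ big enough, Lemma~\ref{l:linearize} applies. It replaces the block $h_{I_1}$ by a single variable $\lambda_1$, and $\nu(h_{I_1})$ by $\lambda_1$, while keeping the cut norm large. Lemma~\ref{l:Psi}(v) converts the result back to $\Psi$. Repeating this for each block, we find that $\Phi$ has large cut norm on $B=B_1\times\dots\times B_s$, where
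\[B_i=\{\lambda\in t_i\cZ_{j_i}:|\lambda(\kappa)|\le\beta_i\vec H^\kappa\text{ for all }\kappa\},\]
each $t_i$ is moderate and each $\beta_i$ is large.

\textbf{Step 4: Averaging again.} Choose an atom $b$ on $B$, extended by zero, such that $\mu'=\E_B\Phi b$ has large modulus. (If $s=1$, take $b=1$ everywhere.) Put $t=t_1\cdots t_s$. For $\lambda\in\prod_it\cZ_{j_i}$, set
\[\Phi^\circ(\lambda)=\overline{\mu'}^{\,-1}\,\E_{\lambda'\in B}\,\Phi(\lambda)\overline{(\Phi b)(\lambda+\lambda')}.\]
For fixed $\lambda'$, Lemma~\ref{l:Psi}(i) shows that $\Phi(\lambda+\lambda')$ is equivalent to $\Phi(\lambda)$ times functions which each omit some $\lambda_i$. Hence $\|\Phi^\circ\|_*$ is moderate. Translating $B$ by $\lambda$ changes a proportion at most $(qM^d)^{O(1)}\max|\lambda_i|$ of its points. So $|\Phi-\Phi^\circ|$ obeys the required bound, and $\Phi_{\mathbf j}$ is locally trivial.

\subsection{Case 2: $|\mathbf j|<j$}
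We build a biased system of degree $j-1$, using a variant of the group $G^\square$ of \cite{GT12}. Put $J=2^j$ and $N_i'=\lfloor\sigma N_i\rfloor$, where $\sigma$ is a small constant multiple of $|\mu|/\ell$. Average over independent $h_0,\dots,h_J\in[\vec N]$ and use \eqref{e:shift}. We find a choice of them for which
\begin{equation}\label{e:lower}
\Big|\E_{n\in[\vec N']}f(2n+h_0)\prod_{\iota=1}^J\overline{f(n+h_\iota)}\Big|\ge\tfrac12|\mu|^{J+1}.
\end{equation}
By Lemma~\ref{l:translate}, write the polynomials $g(2n+h_0)$ and $g(n+h_\iota)$ as $y_\iota*g_\iota(n)*\gamma_\iota$, for $0\le\iota\le J$. The short subspaces
\[\fg_i'=\{(2^ix,x,\dots,x):x\in\fg_i\}+\fg_{i+1}^{J+1}\qquad(i\ge1)\]
of $\fg^{J+1}$ are nested and satisfy $[\fg_i',\fg_{i'}']\subseteq\fg_{i+i'}'$. By Lemma~\ref{l:translate}, $(g_0,\dots,g_J)$ is a polynomial sequence for this filtration of $\fg'=\fg_1'$. The average in \eqref{e:lower} is the average along this sequence of the analytic function
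\[F'(x_0,\dots,x_J)=F(y_0*x_0)\prod_{\iota=1}^J\overline{F(y_\iota*x_\iota)}.\]
It has frequency $\xi(z_0)-\sum_{\iota\ge1}\xi(z_\iota)$ on $\fg'_{(s)}$. It is invariant under $\fg_j'$, because $\zeta(2^jx)-J\zeta(x)=0$. So it defines a biased system of degree $j-1$ on $\fg'/\fg_j'$.

Apply the induction hypothesis to this system. By the compatibility of $\Psi$ with the quotient map and with the coordinate projections, the function
\[\Psi(\lambda_1g_0,\dots,\lambda_sg_0)\prod_{\iota=1}^J\overline{\Psi(\lambda_1g_\iota,\dots,\lambda_sg_\iota)}\]
is locally trivial. Passing from $\vec N'$ to $\vec N$ changes $|\lambda|$ only by a moderate factor.

Let $A_0$ be the endomorphism of $\cZ$ with $(A_0\lambda)P=\lambda(P(2\,\cdot+h_0))$ for all polynomials $P$ of degree at most $k$. Define $A_\iota$ similarly from $P(\cdot+h_\iota)$. By the binomial theorem, $|A_\iota\lambda|\ll|\lambda|$. Also, for $\lambda\in\cZ_i$ and $\iota\ge1$,
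\[A_0\lambda\equiv2^i\lambda,\qquad A_\iota\lambda\equiv\lambda\pmod{\textstyle\bigoplus_{i'>i}\cZ_{i'}}.\]
By Lemma~\ref{l:translate}, $\lambda g_\iota\equiv(A_\iota\lambda)g$ modulo $[\fg,\fg]$. Hence, by Lemma~\ref{l:Psi}(i) and (ii),
\[\Phi(A_0\lambda_1,\dots,A_0\lambda_s)\prod_{\iota=1}^J\overline{\Phi(A_\iota\lambda_1,\dots,A_\iota\lambda_s)}\]
is locally trivial.

Project each $\lambda_i$ to $\cZ_{j_i}$ and expand by Lemma~\ref{l:Psi}(i). The result is equivalent to $\Phi_{\mathbf j}^{2^{|\mathbf j|}-2^j}$ times $O(1)$ further factors. Each of these is some $\Phi_{\mathbf j'}^{\pm1}$ with $|\mathbf j'|>|\mathbf j|$, composed with endomorphisms of norm $O(1)$. By downward induction on $|\mathbf j|$, starting from Case 1, these factors are locally trivial. Since $2^{|\mathbf j|}\ne2^j$, so is $\Phi_{\mathbf j}$. This proves Proposition~\ref{p:trivial}, and with it Theorem~\ref{t:main}.\qed

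\section{Lower bounds}\label{s:lower}
\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Put $D=d-3$. Let $G=H\times\R^D$, where $H$ is the Heisenberg group with its usual lattice and Mal'cev basis $X,Y,[X,Y]$. Take $G_2=[H,H]\times\R^D$ and
\[g(n)=\Big(\exp\big(n(2^{1/3}X+4^{1/3}Y)\big),\ \tbinom n2\theta\Big),\qquad\theta\in\R^D.\]
If (B) holds, then one of its characters is nontrivial on $H$, say with coefficients $(a,b)\ne(0,0)$. Its smoothness norm is at least $N\|2^{1/3}a+4^{1/3}b\|_{\R/\Z}\gg N/K^2$, as one sees by taking norms in $\mathbb Q(2^{1/3})$. So either alternative forces $K\gg N^{1/3}$.

By compactness, for each $n$ there is a vertical character $F_n$ of frequency $1$ on the Heisenberg nilmanifold which equals $1$ at the first component of $g(n)$ and has $\|F_n\|_{W^m}\le C_m$.

First take $N=\lfloor1/(2C_m\delta)\rfloor$ and $F=F_N/C_m$. The sums of $F(g(n)\Gamma)$ over $[N]$ and over $[N-1]$ differ by $1/C_m$. So one of the two averages has modulus at least $\delta$. Thus $K\ge\delta^{-1/4}$ for $\delta\le\delta_0(m)$.

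Next take $\rho=\delta^{1/2m}/9$ and $N=\lfloor(\sqrt D/9\rho)^{D/2}\rfloor$. A Euclidean ball of radius $2\rho$ has volume at most $(9\rho/\sqrt D)^D\le N^{-2}$. By a union bound over pairs, there is $\theta$ for which the points $\binom n2\theta$, $n\in[N]$, are $2\rho$-separated in $\R^D/\Z^D$. Fix a smooth $\phi$ supported in $(-1,1)$ with $\phi(0)=1$, and put
\[F(x,y)=\delta\sum_{n\le N}F_n(x)\,\phi\big(\rho^{-2}\operatorname{dist}(y,\tbinom n2\theta)^2\big).\]
The summands have disjoint supports. So $F(g(n)\Gamma)=\delta$ for $n\in[N]$, and $\|F\|_{W^m}\ll_m\delta\rho^{-m}\ll_m\delta^{1/2}$, uniformly in $D$. This norm is at most $1$ for $\delta\le\delta_0(m)$. Thus $K\gg D^{D/12}\delta^{-D/12m}$. The geometric mean of the two lower bounds gives the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
Let $G$ consist of the pairs $(x,P)$, where $x=(x_0,\dots,x_D)\in\R^{D+1}$ and
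\[P(z)=y\sum_{j=1}^Dz_j^2+2z_0\sum_{j=1}^Dx_{j+1}z_j+(\text{an affine function of }z_0,\dots,z_D).\]
Here $y$ and $x_{D+1}$ are two further real parameters. The group law is $(x,P)(x',P')=(x+x',P(\cdot-x')+P')$, and $\Gamma$ consists of the elements with integer parameters. The group $G_{(2)}$ consists of the $(0,P)$ with $P$ affine, and $G_{(3)}$ of those with $P$ constant. Use the lower central filtration, and a Mal'cev basis whose horizontal coordinates are $x_0,y,x_1,\dots,x_{D+1}$. The function
\[F(x,P)=\sum_{z\in\Z^{D+1}}e(P(z))e^{-\pi|z-x|^2}\]
is a smooth vertical character of frequency $1$.

Let $R(z)=z_0\sum_{j=1}^Dz_j^2$, let $1,\alpha,\beta$ be rationally independent, and let $h\in\Z$. Put
\[g(n)=\big(x,\ L(R-R(\cdot-x))-hx_0\big),\qquad x=n(\alpha,\beta,L\beta,\dots,L^{D-1}\beta).\]
This lies in $G$, with $y=Lx_0$ and $x_{j+1}=Lx_j$ for $1\le j\le D$, and $g(n)=g(1)^n$. We have
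\[F(g(n)\Gamma)=\sum_ze\big(LR(x-z)-h(x_0-z_0)\big)e^{-\pi|x-z|^2}.\]
The pair $(x_0,x_1)$ equidistributes modulo $1$. Integrating out $x_0$, we see that the averages converge to
\[\int_0^1\ \sum_{w\in(x_1,Lx_1,\dots,L^{D-1}x_1)+\Z^D}e^{-\pi|w|^2-\pi(L|w|^2-h)^2}\,dx_1.\]
There is always a $w$ with $|w|^2\le D/4$, so the sum of these limits over $0\le h\le LD$ is $\gg_D1$. Fix $h$ for which the limit is $\gg_D1/L$.

Let $V$ be the horizontal part of a subgroup $G'$ as in (B). For fixed $K$ and large $N$, each character in (B) takes an integer value at $g(1)$. By rational independence, $V$ then contains the vector $v$ with $(x_0,y)=(1,L)$, and the vector $v'$ with $(x_1,\dots,x_{D+1})=(1,L,\dots,L^D)$; their other coordinates are zero.

Up to sign, the commutator of $(x,P)$, $(x',P')$, $(x'',P'')$ is the constant $\partial_{x''}(\partial_{x'}P-\partial_xP')$. Taking the middle entry to be $v$, we get
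\[\sum_{j=1}^D(x_{j+1}-Lx_j)x_j''=0\]
for any two elements of $V$. Suppose the first has $x_D=0$. Taking the second equal to the first gives $L\sum_{j=1}^Dx_j^2=\sum_{j=1}^{D-1}x_jx_{j+1}$, so $x_1=\dots=x_D=0$. Taking the second equal to $v'$ then gives $x_{D+1}=0$. Subtracting multiples of $v'$, we conclude that $x_{D+1}=L^Dx_1$ throughout $V$. Any basis of $\log G'$ has a vector with $x_1\ne0$, and that vector has a coordinate of height at least $L^{D/2}$.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{s:aux}
In this appendix $1\le j\le k$ and $0<\sigma\le1/2$. The box $[\vec H]\subset\Z^\ell$ has all sides at least $(\ell/\sigma)^C$, for a sufficiently big $C=C(k)$.

We use Weyl's inequality in $j$ variables, which is the case of the circle in \cite[Theorem 8.6]{GT12}, as corrected in \cite{GT14}. It states that if $P$ has degree at most $j$ and $|\E_{v\in[L_1]\times\dots\times[L_j]}e(P(v))|\ge\sigma$, then either some $L_\iota\le\sigma^{-O(1)}$, or $\|tP\|_{C^\infty[\vec L]}\le\sigma^{-O(1)}$ for an integer $1\le t\le\sigma^{-O(1)}$.

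\begin{lemma}\label{l:weyl}
Let $\Theta$ be a real $j$-linear form on $\Z^\ell$ with $\|e(\Theta)\|_\cut\ge\sigma$ on $[\vec H]^j$. Then there is an integer $1\le t\le\sigma^{-O(1)}$ such that, for all $i_1,\dots,i_j$,
\[\|t\Theta(\mathbf e_{i_1},\dots,\mathbf e_{i_j})\|_{\R/\Z}\le(\ell/\sigma)^{O(1)}/(H_{i_1}\cdots H_{i_j}).\]
\end{lemma}
\begin{proof}
Let $h_1,\dots,h_j\in\Z^\ell$ and positive integers $L_1,\dots,L_j$ satisfy $L_\iota|h_{\iota,i}|\le\sigma H_i/(4j\ell)$ for all $\iota,i$. Shifting the $\iota$-th variable by $v_\iota h_\iota$ for each $\iota$, with $v_\iota\in[L_\iota]$, changes the average of a $1$-bounded function by at most $\sigma/2$. Average over $v$ and fix the original variables. We find that $e(\Theta(h)v_1\cdots v_j)$ has cut norm at least $\sigma/2$ on $\prod[L_\iota]$.

By \eqref{e:box}, the phase $e(\Theta(h)\prod(v_\iota-v_\iota'))$ has mean of modulus at least $\sigma^{O(1)}$ in $v$, for some $v'$. Weyl's inequality now gives an integer $2\le R\le\sigma^{-O(1)}$ such that, provided all $L_\iota\ge R$,
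\begin{equation}\label{e:major}
\Theta(h)\text{ is within }R/\textstyle\prod_\iota L_\iota\text{ of an element }\varrho(h)\in\mathbb Q/\Z\text{ of order at most }R.
\end{equation}

Apply this with $L_\iota=4R^4$ to all $h$ with entries in $\{0,\dots,R^2\}$. The error is at most $1/(4R^3)$, so $\varrho(h)$ is unique. It is additive in each variable within this range, since an element of order at most $R^3$ and size at most $3/(4R^3)$ is zero. So $\varrho$ agrees there with a multilinear form. Let $t$ be the least common multiple of the orders of its coefficients.

Suppose $t>R$. Each prime power exactly dividing $t$ is at most $R$, so some product $t'$ of these prime powers lies in $(R,R^2]$. For each prime power in this product, choose a tuple of basis vectors at which the order of $\varrho$ is divisible by it. By the Chinese remainder theorem, there is $h$ with entries in $[0,t')$ which is congruent to each chosen tuple modulo the corresponding prime power. Then $t'$ divides the order of $\varrho(h)$, a contradiction. So $t\le R$.

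Finally, apply \eqref{e:major} to basis vectors, with $L_\iota=\lfloor\sigma H_{i_\iota}/(4j\ell)\rfloor$. By uniqueness the approximant is again $\varrho$, and multiplying by $t$ gives the lemma.
\end{proof}

\begin{lemma}\label{l:linearize}
Let $W$ be a product of $r$ finite sets, where $0\le r\le k$, and let $\theta_w\colon\cZ_j\to\R$ be additive for each $w\in W$. Suppose that $e(\theta_w(\nu(h)))$ has cut norm at least $\sigma$ on $[\vec H]^j\times W$. Then there are $1\le t\le\sigma^{-O(1)}$ and $\beta\ge(\sigma/\ell)^{O(1)}$ such that $e(\theta_w(\lambda))$ has cut norm at least $\sigma^{O(1)}$ on $B\times W$. Here
\[B=\{\lambda\in t\cZ_j:|\lambda(\kappa)|\le\beta\vec H^\kappa\text{ for all }\kappa\}\]
counts as one factor.
\end{lemma}
\begin{proof}
For $w^0,w^1\in W$, put $\Theta=\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}\theta_{w^\omega}$, where $w^\omega=(w_i^{\omega_i})_i$. By \eqref{e:box},
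\[\E_{w^0,w^1}\|e(\Theta\circ\nu)\|_\square^{2^j}\ge\sigma^{2^{j+r}}.\]
So $\|e(\Theta\circ\nu)\|_\cut\ge\sigma^{O(1)}$ for a proportion $\sigma^{O(1)}$ of the pairs. Apply Lemma~\ref{l:weyl} to these pairs, and pigeonhole the integer it produces.

On tuples of basis vectors, $\nu$ takes the values $\kappa!\,\mathbf e_\kappa$. So after multiplying that integer by $j!$, we have $\|t\Theta(\mathbf e_\kappa)\|_{\R/\Z}\le(\ell/\sigma)^{O(1)}/\vec H^\kappa$ for all $|\kappa|=j$, for a proportion $\sigma^{O(1)}$ of the pairs. For a suitable $\beta$, these pairs satisfy $|\E_{\lambda\in B}e(\Theta(\lambda))|\ge1/2$. Hence
\[\|e(\theta_w(\lambda))\|_\square^{2^{r+1}}=\E_{w^0,w^1}\big|\E_{\lambda\in B}e(\Theta(\lambda))\big|^2\ge\sigma^{O(1)},\]
and \eqref{e:box} finishes the proof.
\end{proof}

\section{Lattices and smoothing on nilmanifolds}\label{s:nil}
Let $G/\Gamma$ be as in Theorem~\ref{t:main}. For a word $w=(i_1,\dots,i_j)$ with $j\le s$, put $X_w=[X_{i_1},\dots,X_{i_j}]$. Define a Euclidean norm on $\fg$ by
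\[\|Y\|^2=\min\Big\{\sum_wc_w^2:Y=\sum_wc_wX_w\Big\}.\]
Then $\|X_i\|\le1$. By the Jacobi identity, $[X_w,X_{w'}]$ is a signed sum of $O(1)$ vectors $X_{w''}$. So the bracket has bounded norm, whatever the complexity of $G/\Gamma$.

The next lemma is classical in substance; compare \cite[Chapter 6]{Seg}.

\begin{lemma}\label{l:lattice}
There is a positive integer $c_1=O(1)$ such that $\Lambda=c_1\sum_w\Z X_w$ lies in $\log\Gamma$. With this lattice, $\fg$ is admissible and each $\fg_i$ is short.
\end{lemma}
\begin{proof}
Let $L_j$ be the integer span of the $X_w$ with $w$ of length at least $j$. We find multiples $b_j=O(1)$ of $c_0$ with $b_jL_j\subseteq\log\Gamma$, by downward induction from $b_{s+1}=c_0$.

Let $b_j=c'b_{j+1}$, where $c'$ clears the denominators in the BCH expansion of a group commutator of length $j$. The set $b_{j+1}L_j$ is a group under $*$, in which $*$ agrees with $+$ modulo $b_{j+1}L_{j+1}$. If $b_j\mid n$, the group commutator of $nX_{i_1},X_{i_2},\dots,X_{i_j}$ lies in $\log\Gamma$ and equals $nX_w$ modulo $b_{j+1}L_{j+1}$. So for $Y\in b_jL_j$, some product $\gamma$ of such commutators satisfies $(-\gamma)*Y\in b_{j+1}L_{j+1}\subseteq\log\Gamma$. Hence $Y\in\log\Gamma$.

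Take $c_1=b_1$. Then $\Lambda$ is discrete, $[\Lambda,\Lambda]\subseteq c_1\Lambda\subseteq c_0\Lambda$, and each $\fg_i$ is spanned by some of the vectors $c_1X_j$.
\end{proof}

The last lemma is Jackson's smoothing argument, with a kernel suited to the group.

\begin{lemma}\label{l:smooth}
Let $m\le d$, $M\ge2\delta^{-1/m}$ and $\|F\|_{W^m}\le1$. There is a function $\tilde F$ on $G/\Gamma$ such that $\|F-\tilde F\|_\infty\le\delta/2$ and $8^{-d}\tilde F$ is analytic. It has the same mean as $F$, and the same vertical frequency if $F$ has one.
\end{lemma}
\begin{proof}
Put $m'=\max(1,\lfloor m/s\rfloor)\ge m/(2s)$ and $\Delta_YF(x)=F(Y*x)-F(x)$. We claim that
\begin{equation}\label{e:modulus}
\|\Delta_Y^{m'}F\|_\infty\le\big(M^{O(1)}\max(\|Y\|,\|Y\|^{1/s})\big)^{m'}.
\end{equation}
If $m\ge s$, the left side is at most $\|Y^{m'}F\|_\infty$, and we expand $Y^{m'}$ into words of length at most $sm'\le m$ in the $X_i$.

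If $m<s$, we may assume that $\|Y\|\le1$. It suffices to write $Y$ as a product of a bounded number of elements $tX_i$ with $|t|\le M^{O(1)}\|Y\|^{1/s}$. This is the ball--box argument. We may work in the free $s$-step algebra on the $X_i$. Using its dilations, we need only treat elements of norm at most $1$, with bounded $t$. Suppose that a bounded element lies in the $j$-th term of the lower central series, with degree $j$ part $\sum c_wX_w$. Multiply it by the inverses of the group commutators of $c_wX_{i_1},X_{i_2},\dots,X_{i_j}$. The result lies in the next term. It is bounded, because by BCH a product of $n$ elements of norm at most $B\ge1$ has norm at most $(nBM)^{O(1)}$. After $s$ steps we are done, and \eqref{e:modulus} follows.

Choose orthonormal coordinates $Y_l$ on $\fg$ and weights $w_l\in[s]$ such that $\fg_{(i)}$ is spanned by the basis vectors of weight at least $i$. Let $Q(Y)=\sum_lY_l^{2\cdot s!/w_l}$, and let $\varphi$ be the probability density proportional to $e^{-Q}$. Put
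\[F_\varepsilon(x)=\int F((\varepsilon Y)*x)\varphi(Y)\,dY,\qquad\tilde F=\sum_{i=1}^{m'}(-1)^{i+1}\binom{m'}iF_{i\varepsilon}.\]
This construction preserves the mean and the vertical frequency. We have $\int(1+\|Y\|)^{m'}\varphi\le O(dm')^{m'}$, so \eqref{e:modulus} gives $\|F-\tilde F\|_\infty\le(M^{O(1)}\varepsilon^{1/s})^{m'}$. For a suitable $\varepsilon=M^{-O(1)}\le1/m'$, this is at most $M^{-2sm'}\le M^{-m}\le\delta/2$.

Now let $\varepsilon\le\varepsilon'\le1$. Lebesgue measure on $\fg$ is invariant under $*$, so
\[F_{\varepsilon'}(z*x)=\int F((\varepsilon'Y)*x)\,\varphi(Y^z)\,dY,\qquad Y^z=\big((\varepsilon'Y)*(-z)\big)/\varepsilon'.\]
Put $R=1+Q(Y)^{1/(2\cdot s!)}$, so that $|Y_l|\le R^{w_l}$. A bracket of basis vectors of total weight greater than $w_l$ has zero $l$-th coordinate. Hence, for complex $z$ with $\|z\|\le1$,
\[|Y^z_l-Y_l|\le M^{O(1)}\|z\|R^{w_l}.\]
It follows that $|Q(Y^z)-Q(Y)|\le(1+Q(Y))/2$ for $\|z\|<\rho$, with a suitable $\rho=M^{-O(1)}$. On this ball the integral is therefore holomorphic in $z$, with modulus at most
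\[e^{1/2}\int e^{-Q/2}\Big/\int e^{-Q}\le2^{1+d/2}.\]
So the extension of $\tilde F$ has modulus at most $2^{m'+1+d/2}\le8^d$.
\end{proof}

\end{document}
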